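\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}

\title[Blow-up for focusing wave equations]{Blow-up for focusing wave equations with scaling invariant damping below the Strauss exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Finite time blow-up from small, smooth, compactly supported data is established for the focusing equation $u_{tt}-\Delta u+\frac{\mu}{t}u_t=|u|^{p-1}u$, for all $n\ge3$, $0\le\mu\le\frac{n^2+n+2}{n+2}$ and $1<p<p_S(n+\mu)$. For $\mu=0$ this identifies the Strauss exponent as the critical power of the focusing wave equation in every dimension $n\ge4$. No positivity is used. We show instead that below the Strauss exponent the rescaled small data solutions approximate every classical solution in the light cone. The proof rests on a weighted Strichartz estimate and on a cascade of oscillating layers along the cone.
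\end{abstract}

\maketitle

{\bf Keywords:} focusing wave equation, scaling invariant damping, Strauss exponent, blow-up, lifespan

{\bf MSC2020:} 35L71, 35B44, 35B33

\section{Introduction}

We consider real-valued solutions of the semilinear wave equation with scaling invariant damping
\begin{equation}\label{main}
\begin{cases}
Lu:=u_{tt}-\Delta u+\frac{\mu}{t}u_t=F(u),\qquad t\ge1,\ x\in\R^n,\\
t=1:\ u=\eps u_0,\ u_t=\eps u_1,
\end{cases}
\end{equation}
where $\mu\ge0$, $\eps>0$ is small, and
\begin{equation}\label{supp}
u_0,u_1\in C_0^\infty(\{|x|<1\}).
\end{equation}
The basic question is to find the critical power, which separates the nonlinearities of order $p$ admitting small data blow-up from those with small data global existence.

For $\mu=0$, Strauss \cite{Strauss} conjectured that this power is the positive root $p_S(n)$ of
\[
\gamma(p,n):=2+(n+1)p-(n-1)p^2=0 .
\]
Georgiev, Lindblad and Sogge \cite{GLS} proved global existence for $n\ge3$ and $p_S(n)<p\le\frac{n+3}{n-1}$, for every $F$ with $|F^{(j)}(u)|\le C|u|^{p-j}$, $j=0,1$. Blow-up for $F=|u|^p$ and $p<p_S(n)$ is due to John \cite{John}, Glassey \cite{Glassey} and Sideris \cite{Sideris}. For the critical case in high dimensions see \cite{YZ,Zhou}.

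The damping $\mu/t$ lies between the effective and the non-effective ones in the classification of Wirth \cite{Wirth}. Following \cite{DLR}, one expects the critical power to be $p_S(n+\mu)$ as long as this number is at least the Fujita exponent $1+\frac2n$, that is, for
\[
0\le\mu\le\mu_*:=\frac{n^2+n+2}{n+2}.
\]
For $F=|u|^p$ the blow-up part is proved in \cite{LTW,IS,TL}. Lai and Zhou \cite{LZ} obtained radial global solutions for $n=3$, $1.5\le\mu<2$ and $p_S(3+\mu)<p\le2$. Later existence results include \cite{HSZ} for $n\ge3$, $\mu\in(0,1)\cup(1,2)$, and \cite{LY} for $n=3$, $\mu\ge14/5$.

The two halves of this theory differ in scope. The existence proofs in \cite{GLS,LZ} use only the size of $F$ and $F'$, while the blow-up proofs use a sign. For the focusing nonlinearity $|u|^{p-1}u$ the sign has to come from the fundamental solution. This is nonnegative when $\mu=0$ and $n\le3$. It is not nonnegative when $n\ge4$, or when $n=3$ and $0<\mu<2$. The situation below $p_S(n+\mu)$ is the following.
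\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$F(u)$ & fundamental solution & small data blow-up\\
\hline
$|u|^p$ & arbitrary & \cite{John,Glassey,Sideris,IS}\\
\hline
$|u|^{p-1}u$ & nonnegative & reduces to $|u|^p$\\
\hline
$|u|^{p-1}u$ & without a sign & this paper\\
\hline
\end{tabular}
\end{center}
In the last case blow-up is known for data of negative energy \cite{Levine} and for slowly decaying data \cite{Takamura}, both for $\mu=0$. Neither class contains small multiples of data satisfying \eqref{supp}. To our knowledge it has remained open, even without damping, whether small solutions of the focusing equation can blow up for all $p$ below the Strauss exponent when $n\ge4$.

We show that they can. The key step is a cascade along the light cone. Seen from a large scale, a small solution is a thin outgoing pulse, and its nonlinearity acts on the interior as a source carried by the cone. If this source oscillates rapidly in the angle, the wave it generates is again confined to a thin layer. The nonlinearity of that layer acts as a new source on the cone, with an extra factor $t^d$, where $d=\frac12\gamma(p,n+\mu)$. When $d>0$, repetition produces all polynomials in $t^d$, and hence approximately all sources. We can therefore steer the solution towards one that blows up.

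\begin{remark}
Generating new controls by fast oscillations is an idea of Agrachev and Sarychev \cite{AS} in fluid control, and the growth of the exponents is reminiscent of John's iteration \cite{John}. Our linear estimate is deduced from that of \cite{GLS}. The final blow-up criterion uses the functional of Antonini and Merle \cite{AM}, which was adapted to perturbed equations in \cite{HZ}.
\end{remark}

By a solution we mean a weak solution in $L^{p+1}_{loc}$. In our range of $p$ this class contains all finite energy solutions, and the solution is unique. Let $T(\eps)$ be its lifespan, and set
\[
T_\eps=\eps^{-2p(p-1)/\gamma(p,n+\mu)},\qquad \Gamma=\{(t,x):|x|<t<1\}.
\]
We prove two theorems.

\begin{theorem}\label{thm1}
Let $n\ge3$, $0\le\mu\le\mu_*$, $1<p<p_S(n+\mu)$ and $F(u)=|u|^{p-1}u$. There are data satisfying \eqref{supp} such that, for every sufficiently small $\eps>0$, the solution of \eqref{main} blows up in finite time, and $T_\eps\le T(\eps)\le2T_\eps$.
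\end{theorem}

\begin{theorem}\label{thm2}
Let $n,\mu,p$ be as above and $F(u)=\pm|u|^{p-1}u$. Let $U\in C^2(\overline\Gamma)$ be any solution of $LU=F(U)$ in $\Gamma$, let $\Gamma'\Subset\Gamma$ be open, and let $\eta>0$. There are data satisfying \eqref{supp} such that, for every sufficiently small $\eps>0$, we have $T(\eps)\ge T_\eps$ and
\[
\big\|T_\eps^{2/(p-1)}u(T_\eps t,T_\eps x)-U\big\|_{H^1(\Gamma')}<\eta .
\]
\end{theorem}

\begin{remark}
For $\mu=0$ both theorems are sharp up to the endpoint. Indeed, if $p_S(n)<p\le\frac{n+3}{n-1}$, then by \cite{GLS} small solutions are global and their large scale rescalings tend to zero inside the cone. Thus $p_S(n)$ is the critical power of the focusing equation for every $n\ge3$. We do not treat $p=p_S(n+\mu)$ or $\mu>\mu_*$, and we do not claim blow-up for all data.
\end{remark}

\section{Weighted $L^{q'}-L^q$ estimate for inhomogeneous wave equation}

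From now on $n,\mu,p,F$ are as in Theorem \ref{thm2}. Put
\[
m=\frac{n-1}2,\quad \alpha=m+\frac\mu2,\quad \kappa=\alpha(p-1)-1,\quad q=p+1,\quad \theta=m\frac{p-1}{p+1}.
\]
Then
\[
p\alpha=\alpha+1+\kappa,\qquad d=\tfrac12\gamma(p,n+\mu)=1-p\kappa>0 .
\]
Hence $-1<\kappa<1/p$, $\theta\le(1+\kappa)/q<1/p$ and $q<q_0:=\frac{2(n+1)}{n-1}$. With $p_S=p_S(n+\mu)\ge1+\frac2n$ we also have $1<p\alpha<p_S\alpha=\frac{p_S+1}{p_S-1}\le n+1$. So we can fix $e_0,\beta,\beta_*$ such that
\begin{equation}\label{param}
\begin{gathered}
\max\{0,\tfrac\mu2-1\}<e_0<m-\kappa,\qquad \max\{\kappa,\theta,\tfrac1q\}<\beta<\tfrac1p<\beta_*<1,\\
\sigma:=p_1\beta+(p-p_1)\beta_*<1,\qquad\text{where } p_1=\min\{1,p-1\}.
\end{gathered}
\end{equation}
We also fix a smooth $\zeta(t)$ which is $0$ for $t\le1$ and $1$ for $t\ge2$, and write $\zeta_T=\zeta(t/T)$.

The transformation $u\mapsto t^{\mu/2}u$ turns $L$ into $\Box+c_\mu t^{-2}$, where $c_\mu=\frac{\mu(2-\mu)}4$. The $L^{q_0'}-L^{q_0}$ estimate of Strichartz \cite{Stri} and H\"older's inequality give an $L^{q'}-L^q$ estimate on bounded subsets of $\{t\ge1\}$. Since $q'=q/p$, the usual contraction argument yields a unique maximal solution $u\in L^q_{loc}$ of \eqref{main}, supported in $|x|<t$. Difference quotients give $\nabla u\in L^q_{loc}$. Then $\nabla F(u)\in L^{q'}_{loc}$, and so $u_t\in L^q_{loc}$ and $(u,u_t)$ is continuous in $H^1\times L^2$. As $H^1\subset L^q$, this norm tends to infinity at $T(\eps)$ if $T(\eps)<\infty$.

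Write $x=r\omega$, $\tau=t-r$ and $S=t\partial_t+x\cdot\nabla$. With the measure $d\mathfrak m=t^{-n}\tau^{-1}dxdt$ on $\Gamma$, define
\[
\|u\|_X=\|t^\alpha\tau^\beta u\|_{L^q(\mathfrak m)},\quad
\|u\|_{X_*}=\|t^\alpha\tau^{\beta_*}u\|_{L^q(\mathfrak m)},\quad
\|f\|_Y=\|t^{p\alpha}\tau^\sigma f\|_{L^{q'}(\mathfrak m)} .
\]
Let $\|u\|_{X^1}=\|u\|_X+\|Su\|_X$, and define $X^1_*$ in the same way. Note that $X\subset X_*$. Functions on $\Gamma$ are extended by zero to the strip $0<t<1$. Convergence in $X$ implies convergence in $L^1_{loc}$ of this strip.

For $f$ vanishing near $t=0$, let $Kf=\int_0^tE(t,s)f(s)\,ds$ be the forward solution of $Lu=f$. The operator $K$ commutes with translations in $x$, and $SK=K(S+2)$. Let
\[
R(z)={}_2F_1(\tfrac\mu2,1-\tfrac\mu2;1;-z),\qquad E_0(\rho)=\frac{\sin\rho|D|}{|D|}.
\]
The Riemann function of $\Box+c_\mu t^{-2}$ in one space dimension is $R\big(\frac{(t-s)^2-x^2}{4ts}\big)$. Taking its Fourier transform and integrating by parts gives the classical formula (compare \cite{Pal})
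\begin{equation}\label{rep}
E(t,s)=\Big(\frac st\Big)^{\mu/2}\Big[E_0(t-s)+\int_0^{t-s}\frac{\rho}{2ts}R'\Big(\frac{(t-s)^2-\rho^2}{4ts}\Big)E_0(\rho)\,d\rho\Big].
\end{equation}
The exponents of $R$ at infinity are $-\frac\mu2$ and $\frac\mu2-1$. Therefore
\begin{equation}\label{R}
|R^{(j)}(z)|\le C_j(1+z)^{e_0-j},\qquad z\ge0 .
\end{equation}

\begin{lemma}[interior estimate]\label{tail}
Let $T/2\le s\le2T$, $|y|\le3T$ and $\tau=t-|x|\ge10T$. The kernel of $E$ satisfies
\[
|\nabla_x^jE(t,s,x-y)|\le C_jT^{\mu/2-e_0}t^{-\alpha}\tau^{e_0-m-j}.
\]
\end{lemma}

\begin{proof}
The kernel of $E_0(\rho)$ is $c_n\chi_+^{-m}(\rho^2-|x|^2)$, where $\chi_+^{a}$ is the usual homogeneous distribution \cite[\S6.2]{Hor}. The kernel of $E$ is smooth where $\Lambda=(t-s)^2-|x-y|^2>0$. There the substitution $(t-s)^2-\rho^2=\Lambda\xi$ in \eqref{rep} gives
\[
E=\Big(\frac st\Big)^{\mu/2}\Lambda^{-m}Q\Big(\frac\Lambda{4ts}\Big),\qquad
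\frac{Q(z)}{c_n}=\chi_+^{-m}(1)+\int_0^\infty zR'(z\xi)\chi_+^{-m}(1-\xi)\,d\xi .
\]
Split the last integral smoothly into the parts $\xi\le3/4$ and $\xi\ge1/2$. The first is bounded by $C\int_0^z|R'|$. In the second, a distribution of finite order acts on a function whose derivatives are all $O((1+z)^{e_0})$, by \eqref{R}. Applying $z\partial_z$ replaces $R$ by $zR'$, which also satisfies \eqref{R}. Hence $|(z\partial_z)^jQ|\le C_j(1+z)^{e_0}$. The lemma follows, since $\Lambda\approx t\tau$ and $|\nabla_x\Lambda|\lesssim t$.\end{proof}

We use \cite[Theorem 1.2]{GLS}. It states that if $\Box w=f$ with zero data at $t=0$, and $f=0$ for $t-|x|\le1$, then
\begin{equation}\label{GLS}
\|(t^2-|x|^2)^{\gamma_1}w\|_{L^q}\lesssim\|(t^2-|x|^2)^{\gamma_2}f\|_{L^{q'}}
\end{equation}
for $2\le q\le q_0$, $\gamma_1<n(\frac12-\frac1q)-\frac12$ and $\gamma_2>\frac1q$. For our $q$ the bound on $\gamma_1$ equals $\theta-\frac1q$.

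\begin{lemma}[dyadic estimate]\label{dyadic}
There is $c_0\in(0,\beta-\kappa)$ with the following property. Let $0<\eta\le T\le1$, let $f$ be supported in $\{T/2\le t\le2T,\ \tau\ge-\eta\}$, and put $\bar\tau=\tau+2\eta$. Then for every $\delta>0$
\[
\|Kf\|_X\le C_\delta\,\eta^{-\delta}\,T^{c_0+p\alpha-n/q'}\|\bar\tau^{1/q}f\|_{L^{q'}} .
\]
\end{lemma}

\begin{proof}
We shall use the identity $p\alpha-n/q'=\frac\mu2-m+\kappa+\frac nq$.

First consider the region $\tau\ge10T$. H\"older's inequality gives $\|f\|_{L^1}\lesssim\eta^{-\delta}T^{n/q}\|\bar\tau^{1/q}f\|_{L^{q'}}$. By Lemma \ref{tail},
\[
t^\alpha\tau^\beta|Kf|\lesssim\tau^{\beta-\kappa}(T/\tau)^{m-\kappa-e_0}\,\eta^{-\delta}T^{p\alpha-n/q'}\|\bar\tau^{1/q}f\|_{L^{q'}} .
\]
The region has $\mathfrak m$-measure $O(\log^2(2/T))$. So the estimate holds there for any $c_0<\min\{\beta-\kappa,m-\kappa-e_0\}$.

Now let $\tau\le10T$. For $T/2\le a\le2T$ put $w_a=\Box^{-1}(1_{t\ge a}t^{\mu/2}f)$. Apply \eqref{GLS} with the vertex at $t=-2\eta$ and with $\eta$ as the unit of length. The inequality with the limiting exponents is scale invariant, so we obtain
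\begin{equation}\label{wa}
\|(t\bar\tau)^{\theta-1/q}w_a\|_{L^q(t<1)}\lesssim\eta^{-\delta}T^{\mu/2+1/q}\|\bar\tau^{1/q}f\|_{L^{q'}} .
\end{equation}
In \eqref{rep} put $\rho=t-s-\xi$. Let $G(t,s,\xi)$ be the coefficient of $E_0(\rho)$ in the integral, extended by zero to $\rho<0$. By finite speed of propagation only $0\le\xi\le\bar\tau\le12T$ contributes. For these $\xi$ and $T/2\le s\le2T$ we have $|G|+T|\partial_sG|\lesssim T^{-1}$. Writing
\[
G(t,s,\xi)=G(t,T/2,\xi)+\int_{T/2}^{2T}1_{s\ge a}\,\partial_sG(t,a,\xi)\,da,
\]
we find
\[
|t^{\mu/2}Kf-w_{T/2}|(t,x)\lesssim\frac1{\bar\tau}\int_0^{\bar\tau}\Big(|w_{T/2}|+\frac1T\int_{T/2}^{2T}|w_a|\,da\Big)(t-\xi,x)\,d\xi .
\]
On the support of the integrand $t-\xi\ge T/2$, so $t\approx t-\xi$. Since $\theta-\frac1q<\frac1{q'}$, Hardy's inequality in $\bar\tau$, for fixed $x$, shows that $t^{\mu/2}Kf$ satisfies \eqref{wa} in this region. Finally, the weight of $X$ with respect to $dxdt$ is
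\[
t^{\alpha-n/q}\tau^{\beta-1/q}\lesssim T^{\beta-\theta}\,t^{\mu/2}(t\bar\tau)^{\theta-1/q},
\]
and $\beta-\theta+\frac\mu2+\frac1q=\beta-\kappa+p\alpha-n/q'$.
\end{proof}

\begin{lemma}\label{KY}
The operator $K$ extends to a bounded operator from $Y$ to $X$. Moreover, if $0<h<1$ and $g$ is supported in $|x|\le h$, then
\begin{equation}\label{slice}
\|1_{t\ge h}E(t,h)g\|_X\lesssim h^{p\alpha+c_0/2}\|g\|_{L^\infty}.
\end{equation}
\end{lemma}

\begin{proof}
Decompose $f\in Y$ into the pieces where $t\sim T$ and $\tau\sim\eta$, with $\eta\le T\le1$ dyadic. By Lemma \ref{dyadic} each piece contributes at most $CT^{c_0}\eta^{1-\sigma-\delta}\|f\|_Y$. This is summable for small $\delta$.

Let $v=1_{t\ge h}E(t,h)g$ and $\|g\|_{L^\infty}=1$. The energy and Sobolev inequalities give
\[
\|(1-\zeta_h)v\|_X\lesssim h^{\alpha+\beta+1}=h^{p\alpha+\beta-\kappa},\qquad
\|L(\zeta_hv)\|_{L^{q'}}\lesssim h^{-1+(n+1)/q'}.
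\]
Apply Lemma \ref{dyadic} to $L(\zeta_hv)$, with $T=\eta=h$ and $\delta=c_0/2$.
\end{proof}

\section{Compactness and stability}

Let $\delta_\Gamma=\delta(t-|x|)$. We call a measure $f=f_0+t^{-p\alpha}H(t,\omega)\delta_\Gamma$ on the strip $0<t<1$ a \emph{layer of size at most $C$} if
\begin{itemize}
\item $|H|\le C$ and $f_0$ is a function on $\Gamma$;
\item for every dyadic $T\le1$ there is a nonincreasing function $\varrho_T$ with $\int_0^\infty\varrho_T\le C$ such that $|f_0|\le T^{-p\alpha}\varrho_T(\tau)$ for $T/2\le t\le2T$.
\end{itemize}
We write $f_k\rightharpoonup f$ if $f_k$ and $f$ are layers of uniformly bounded size and $f_k\to f$ as distributions in the strip. For a layer we define $Kf=\sum_TKf^T$, where $f=\sum_Tf^T$ is a smooth dyadic decomposition in $t$.

\begin{lemma}[compactness]\label{compact}
This series converges in $X$. If $f_k\rightharpoonup f$, then $Kf_k\to Kf$ in $X$. If also $Sf_k\rightharpoonup Sf$, then $Kf_k\to Kf$ in $X^1$.
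\end{lemma}

\begin{proof}
Let $f$ have size at most one. The measure $T^{p\alpha}|f^T(t)|$ has bounded total mass, and its mass in a ball of radius $\rho$ is $O(\rho^{n-1})$. So the Littlewood--Paley pieces of $T^{p\alpha}f^T(t)$ at frequency $\lambda\ge1$ are $O(1)$ in $L^1$ and $O(\lambda)$ in $L^\infty$. Hence they are $O(\lambda^{1/2})$ in $L^2$.

Let $v_\lambda$ be the corresponding piece of $Kf^T$. The energy inequality for $L$, followed by the Strichartz inequality for $\Box$, gives on $t<1$
\[
\|v_\lambda\|_{L^2}\lesssim T^{-p\alpha}\lambda^{-1/2},\qquad \|v_\lambda\|_{L^{q_0}}\lesssim T^{-p\alpha-1}.
\]
Let $J_\eta$ be a mollifier in $x$ whose kernel is supported in $|x|\le\eta$. Since $2<q<q_0$ and $\beta>1/q$, interpolation yields $c,C>0$ such that
\begin{equation}\label{rough}
\|(1-J_\eta)Kf^T\|_X\lesssim T^{-C}\eta^c .
\end{equation}

For $\eta\le T$, the ball estimate and $\varrho_T(\tau)\le1/\tau$ give $|J_\eta f^T|\lesssim T^{-p\alpha}/\bar\tau$. By Lemma \ref{dyadic},
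\[
\|J_\eta Kf^T\|_X\lesssim\eta^{-\delta}T^{c_0}\log(2/\eta).
\]
Take for $\eta$ a large power of $T$, and then take $\delta$ small. We obtain $\|Kf^T\|_X\lesssim T^{c_0/2}$. So the series converges, uniformly on layers of bounded size.

For fixed $T$ and $\eta$, the kernel of $1_{s<t}J_\eta E(t,s)$ is bounded and continuous. If $f_k\rightharpoonup f$, it follows that $J_\eta Kf_k^T\to J_\eta Kf^T$ pointwise and boundedly, and hence in $X$. Together with \eqref{rough} this proves $Kf_k\to Kf$.

If $f$ and $Sf$ are layers, apply $SK=K(S+2)$ to $\zeta_Tf$ and let $T\to0$. This gives $SKf=K(S+2)f$, and the last assertion follows.
\end{proof}

Put
\[
W[H]=K(t^{-p\alpha}H\delta_\Gamma).
\]
Lemma \ref{compact} shows that
\begin{equation}\label{Wcont}
W[H_k]\to W[H]\ \text{in }X^1\quad\text{if } |H_k|+|t\partial_tH_k|\le C\text{ and }H_k\to H\text{ a.e.}
\end{equation}
The next lemma excludes contributions from the vertex of the cone.

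\begin{lemma}\label{vertex}
Let $b$ and $Sb$ be functions on $\Gamma$. If $t^{-2}(|b|+|Sb|)$ and the distribution $Lb$ in the strip are layers, then $b=KLb$.
\end{lemma}

\begin{proof}
Since $t\partial_tb=Sb+nb-\operatorname{div}(xb)$, we can write $[L,\zeta_T]b=f_T+\operatorname{div}g_T$ with
\[
|f_T|+|g_T|\lesssim1_{T\le t\le2T}\,t^{-2}(|b|+|Sb|).
\]
Then $\zeta_Tb=K(\zeta_TLb)+Kf_T+\operatorname{div}Kg_T$. As $T\to0$ we have $\zeta_TLb\rightharpoonup Lb$ and $f_T,g_T\rightharpoonup0$. Apply Lemma \ref{compact}.
\end{proof}

We now allow a background $b_k$ which may be large in $X$, provided it is small in $X_*$.

\begin{lemma}[stability]\label{stab}
Let $w\in X^1$, and let $z\in X$ solve $z=w+KF(z)$. Then $z\in X^1$. If $w_k\to w$ in $X^1$ and $b_k\to0$ in $X^1_*$, then for large $k$ the equation
\begin{equation}\label{zk}
z_k=w_k+K\big(F(b_k+z_k)-F(b_k)\big)
\end{equation}
has a solution $z_k$, and $z_k\to z$ in $X^1$. If $w_k$ vanishes on a set $D=\{t\le a\}\cup\{\tau\le a'\}$, so does $z_k$.
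\end{lemma}

\begin{proof}
The partial derivatives of $\mathcal N(b,z)=F(b+z)-F(b)$ satisfy
\[
|\partial_z\mathcal N|\lesssim|b+z|^{p-1},\qquad |\partial_b\mathcal N|\lesssim|z|^{p_1}(|b|+|z|)^{p-1-p_1}.
\]
For $(b,z)\in X_*\times X$ they lie in weighted $L^{q/(p-1)}(\mathfrak m)$ spaces. By dominated convergence they depend continuously on $(b,z)$ in these spaces. By H\"older's inequality and \eqref{param}, they multiply $X$ and $X_*$, respectively, into $Y$. Thus $\mathcal N:X_*\times X\to Y$ is of class $C^1$.

The operator $I-KF'(z)$ is invertible on $X$. Indeed, divide $(0,1)$ into finitely many time intervals on each of which $\|z\|_X$ is small. Then $KF'(z)$ is block triangular, by causality, and its diagonal blocks are small. By the implicit function theorem, the equation
\[
z'=w'+cK\mathcal N(b,z')
\]
has a locally unique solution $z'=\mathcal R(c,b,w')$, where $\mathcal R$ is $C^1$ near $(1,0,w)\in\R\times X_*\times X$. Put $z_k=\mathcal R(1,b_k,w_k)$.

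The dilations $D_\rho u=u(\rho\,\cdot)$, $\rho\le1$, are strongly continuous on $X$ and $X_*$. The spaces $X^1$ and $X_*^1$ consist of those $u$ for which $D_\rho u$ is differentiable at $\rho=1$, and the derivative is $Su$. Since $D_\rho K=\rho^2KD_\rho$, local uniqueness gives
\[
D_\rho z_k=\mathcal R(\rho^2,D_\rho b_k,D_\rho w_k)
\]
for $\rho$ close to $1$. Hence $Sz_k=\mathcal R'(1,b_k,w_k)(2,Sb_k,Sw_k)$. In the same way $Sz=\mathcal R'(1,0,w)(2,0,Sw)$, and so $z_k\to z$ in $X^1$.

Finally, $1_DK=1_DK1_D$. If $1_Dw_k=0$, then $1_Dz_k=1_DK(V1_Dz_k)$ with $|V|\lesssim(|b_k|+|z_k|)^{p-1}$. The triangular argument gives $1_Dz_k=0$.
\end{proof}

\section{Waves concentrating on the light cone}

In the coordinates $(\tau,r,\omega)$ we have $L(t^{-\mu/2}r^{-m}\phi)=t^{-\mu/2}r^{-m}P\phi$, where
\begin{equation}\label{P}
P=2\partial_\tau\partial_r-\frac{\Delta_\omega}{r^2}-\partial_r^2+\frac{m(m-1)}{r^2}+\frac{c_\mu}{t^2}.
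\end{equation}
Only the first term differentiates across the cone. So extending $\phi$ by zero to $\tau<0$ produces the extra term $2\,\partial_r\phi|_{\tau=0+}\,\delta_\Gamma$ in $P\phi$. Let
\[
\mathcal H_J=\Big\{\sum_{j=0}^Jt^{jd}a_j(\omega):\ a_j\in C^\infty(\Sp)\Big\}.
\]
Fix two antipodal poles on $\Sp$. The following lemma says that sources in $\mathcal H_{J-1}$ generate, through the nonlinearity, the top order term of $\mathcal H_J$.

\begin{lemma}[oscillating layer]\label{osc}
Let $J\ge1$, and let $a\in C^\infty(\Sp)$ vanish near the poles. There are functions $H^M$, $M\ge1$, such that $W[H^M]\to W[t^{Jd}a]$ in $X^1$ as $M\to\infty$. For each $M$ there are $b_k\in X^1$ and $H_k\in\mathcal H_{J-1}$ such that, as $k\to\infty$,
\begin{itemize}
\item[(a)] $b_k\to0$ in $X_*^1$;
\item[(b)] $b_k-W[H_k]\to0$ in $X^1$;
\item[(c)] $KF(b_k)\to W[H^M]$ in $X^1$.
\end{itemize}
\end{lemma}

\begin{proof}
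Put $\nu_1=\kappa$ and $\nu_2=\kappa-(J-1)d$. Fix $\nu$ with $\max\{\kappa,0\}<\nu<\beta$ and an integer $N>2-\nu_2$. Let $\varrho(Z)=\min\{Z^{-\nu},Z^{-2}\}$, and note that $\varrho$ and $\varrho^p$ are integrable. For $j=1,2$ set
\[
\psi_j(Z)=\int_0^\infty e^{-Z/(2s)-j^2s}s^{-\nu_j-1}ds .
\]
Then $0<\psi_j\lesssim\varrho$. The constant
\[
c_J=\frac1{2\pi}\int_0^\infty\!\!\int_0^{2\pi}F'(\psi_1\cos\vartheta)\,\psi_2\cos2\vartheta\,d\vartheta\,dZ
\]
is not zero, because
\[
\int_0^{2\pi}|\cos\vartheta|^{p-1}\cos2\vartheta\,d\vartheta=4\int_0^{\pi/4}(\cos^{p-1}\vartheta-\sin^{p-1}\vartheta)\cos2\vartheta\,d\vartheta>0 .
\]
Let $A_2=a/c_J$. Let $A_1\in C^\infty(\Sp)$ vanish near the poles and equal $1$ on the support of $a$.

\emph{The profiles.} Let $\varphi$ be the polar angle and $\Delta_k=k^{-2}\Delta_\omega$. Put
\[
g_{j,k}=(-j^{-2}\Delta_k)^N(A_j\cos jk\varphi)=A_j\cos jk\varphi+O(1/k).
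\]
We have $(\Delta_k+j^2)(A_j\cos jk\varphi)=O(1/k)$. The maximum principle and the standard bound $\|\Delta_\omega^Ne^{s\Delta_\omega}\|_{L^\infty\to L^\infty}\lesssim s^{-N}$ give
\[
|e^{s\Delta_k}g_{j,k}|\lesssim(1+s)^{-N},\qquad e^{s\Delta_k}g_{j,k}=e^{-j^2s}A_j\cos jk\varphi+O(1/k).
\]
As in the extension formula of Stinga and Torrea \cite{ST}, define
\[
\Psi_{j,k}(Z,\omega)=\int_0^\infty e^{-Z/(2s)}s^{-\nu_j-1}e^{s\Delta_k}g_{j,k}\,ds .
\]
Then, uniformly in $k$ and $\omega$,
\begin{equation}\label{Psi}
|(Z\partial_Z)^i\Psi_{j,k}|\le C_i\,\varrho(Z).
\end{equation}
For each $Z>0$ we have $\Psi_{j,k}-\psi_jA_j\cos jk\varphi\to0$ uniformly in $\omega$. Integration by parts in $s$ gives
\begin{gather}
2\big(Z\partial_Z^2+(\nu_j+1)\partial_Z\big)\Psi_{j,k}+\Delta_k\Psi_{j,k}=0,\label{ode}\\
(\nu_j+Z\partial_Z)\Psi_{j,k}=\int_0^\infty e^{-Z/(2s)}s^{-\nu_j}\Delta_ke^{s\Delta_k}g_{j,k}\,ds .\label{trace}
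\end{gather}
Since $\nu_j<1$ and $g_{j,k}$ is smooth, \eqref{trace} tends to a smooth function of $\omega$ as $Z\to0$.

Let $\chi$ be a smooth cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. With $Z=k^2\tau/r$, define on $\Gamma$
\[
b_k=k^{2/p}\,t^{-\mu/2}r^{-m}\chi(\tau/r)\Big(Mr^{-\nu_1}\Psi_{1,k}(Z,\omega)+M^{1-p}r^{-\nu_2}\Psi_{2,k}(Z,\omega)\Big).
\]
Each of the two summands is homogeneous in $(t,x)$, so $S$ multiplies it by a constant. In the proofs of (a)--(c), constants may depend on $M$.

\emph{Proof of} (a). By \eqref{Psi},
\begin{equation}\label{bk}
|b_k|+|Sb_k|\lesssim k^{2/p}t^{-\alpha-\kappa}\varrho(k^2\tau/t).
\end{equation}
Since $\kappa<\nu<\beta<\beta_*<1$, integration gives $b_k\in X^1$ and $\|b_k\|_{X_*^1}\lesssim k^{2/p-2\beta_*}\to0$.

\emph{Proof of} (b). By \eqref{ode}, the operator $2\partial_\tau\partial_r-r^{-2}\Delta_\omega$ annihilates $r^{-\nu_j}\Psi_{j,k}$ in $\tau>0$. The other terms of \eqref{P}, and the commutator with $\chi$, are controlled by \eqref{Psi}. Moreover
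\[
\partial_r(r^{-\nu_j}\Psi_{j,k})=-r^{-\nu_j-1}(\nu_j+Z\partial_Z)\Psi_{j,k},
\]
which has a limit on the cone by \eqref{trace}. Since $\alpha+1+\kappa=p\alpha$, we obtain
\[
Lb_k=t^{-p\alpha}H_k\delta_\Gamma+f_k,\qquad H_k\in\mathcal H_{J-1},
\]
where
\[
|f_k|+|Sf_k|+t^{-2}(|b_k|+|Sb_k|)\lesssim k^{2/p}t^{-p\alpha-1}\varrho(k^2\tau/t).
\]
The right side is a layer of size $O(k^{2/p-2})=o(1)$. Lemmas \ref{vertex} and \ref{compact} give $b_k-W[H_k]=Kf_k\to0$ in $X^1$.

\emph{Proof of} (c). By \eqref{bk},
\[
|F(b_k)|+|SF(b_k)|\lesssim k^2t^{-p\alpha+d-1}\varrho^p(k^2\tau/t).
\]
So these are layers of bounded size. Pair $F(b_k)$ with a test function, substitute $\tau=rZ/k^2$, and use dominated convergence in $Z$ and periodic averaging in $\varphi$. This gives $F(b_k)\to t^{-p\alpha}H^M\delta_\Gamma$ as distributions, where
\[
H^M=\frac{t^d}{2\pi}\int_0^\infty\!\!\int_0^{2\pi}F\Big(M\psi_1A_1\cos\vartheta+M^{1-p}t^{(J-1)d}\psi_2A_2\cos2\vartheta\Big)d\vartheta\,dZ .
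\]
Lemma \ref{compact} yields (c).

\emph{The limit $M\to\infty$.} Since $F$ is odd, $F(M\psi_1A_1\cos\vartheta)$ has mean zero in $\vartheta$. Subtracting it and using homogeneity, we get
\[
H^M=\frac{t^{Jd}A_2}{2\pi}\int_0^1\!\!\int_0^\infty\!\!\int_0^{2\pi}F'\big(\psi_1\cos\vartheta+\xi M^{-p}\Theta\big)\,\psi_2\cos2\vartheta\,d\vartheta\,dZ\,d\xi,
\]
where $\Theta=t^{(J-1)d}\psi_2A_2\cos2\vartheta$. So $H^M$ is uniformly bounded and tends to $c_Jt^{Jd}A_2=t^{Jd}a$. Differentiating the first formula for $H^M$ shows that $t\partial_tH^M$ is uniformly bounded too. Now use \eqref{Wcont}.
\end{proof}

The space $\mathcal H_0$ is generated directly by the initial data.

\begin{lemma}[outgoing pulse]\label{pulse}
There is $\psi\in C_0^\infty((1,2))$ with $\int|\psi|^{p-1}\psi=1$ and the following property. For every $A\in C^\infty(\Sp)$ and $\lambda\ge4$ there is a solution of $Lv_\lambda=0$ in $t\ge1$, with data satisfying \eqref{supp}, such that
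\[
v_\lambda=\lambda^{1/p}t^{-\mu/2}r^{-m}A(\omega)\psi(\lambda\tau)+R_\lambda,\qquad
|R_\lambda|+|SR_\lambda|\le\frac{C\lambda^{1/p-1}}{t^{\alpha}(1+|\tau|)} .
\]
The constant $C$ does not depend on $\lambda$.
\end{lemma}

\begin{proof}
Fix a large integer $N$, depending only on $n$. A narrow positive bump of $L^p$ norm one has small moments. After a small smooth correction and a normalization, it becomes a function $\psi$ with $\int|\psi|^{p-1}\psi=1$ whose moments of order at most $N+1$ vanish. Its successive primitives $\psi^{(-i)}$, $i\le N+2$, then belong to $C_0^\infty((1,2))$.

We use a progressing wave expansion. For $0\le\tau\le\frac12$ and $r\ge\frac12$ define
\[
A_0=A,\qquad A_{i+1}=\frac12\int_r^\infty PA_i\,dr .
\]
By induction $PA_i=O(r^{-2})$ and $A_{i+1}=O(r^{-1})$, and these bounds persist under $r\partial_r$, $\partial_\tau$ and $\partial_\omega$. Put
\[
V=\lambda^{1/p-2}t^{-\mu/2}r^{-m}\sum_{i=0}^N\lambda^{-i}A_i\,\psi^{(-i-2)}(\lambda\tau).
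\]
By \eqref{P},
\[
LV=\lambda^{1/p-2-N}t^{-\mu/2}r^{-m}(PA_N)\,\psi^{(-N-2)}(\lambda\tau).
\]
Let $\tilde v$ solve $L\tilde v=0$ with the Cauchy data of $V$ at $t=1$, and set $v_\lambda=\Delta\tilde v$. Since $S=\tau\partial_\tau+r\partial_r$, the function $\Delta V$ has the asserted form.

The difference $z=t^{\mu/2}(\tilde v-V)$ solves $(\Box+c_\mu t^{-2})z=-t^{\mu/2}LV$. Commute this equation with a fixed number of spatial derivatives and rotations, and with at most one $S$. If $N$ is large, the resulting sources are $O(\lambda^{-1}t^{-2})$ in $L^2$ and the initial energies are $O(\lambda^{-2})$. Use the energy inequality in the region $\tau\le10$, where the flux through the inner boundary has the good sign. The potential term is handled by Poincar\'e's inequality, since $z=0$ for $\tau\le0$, and by Gronwall's lemma. Sobolev's inequality, in polar coordinates when $t$ is large, then shows that $z$, $\partial_tz$, $\Delta z$ and their $S$-derivatives are $O(\lambda^{-1}t^{-m})$ for $\tau\le10$. This proves the lemma in that region.

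It also shows that $f=[L,\zeta]\tilde v$, which is supported in $1\le t\le2$, satisfies $|f|+|Sf|\lesssim\lambda^{1/p-1}$. For $\tau\ge10$ we have $v_\lambda=\Delta Kf$ and $Sv_\lambda=\Delta KSf$. Lemma \ref{tail} with $T=1$ and $j=2$ completes the proof, since $e_0-m-2<-1$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Let $0<\eta\le1$. Denote by $\mathcal G$ the set of $w\in X^1$ for which the equation $u=w+KF(u)$ has a solution $u\in X^1$ with $\|u-U\|_{X_*^1}<\eta$. By Lemma \ref{stab} with $b_k=0$, the set $\mathcal G$ is open in $X^1$.

\emph{Step 1: $\mathcal G$ meets $W[\mathcal H_J]$ for some $J$.} By \eqref{P},
\[
L(1_\Gamma U)=1_\Gamma F(U)+t^{-p\alpha}H\delta_\Gamma,\qquad H=2t^{(p-1)\alpha}\frac{d}{dt}\big(t^\alpha U(t,t\omega)\big).
\]
The functions $H$ and $t\partial_tH$ are continuous and $O(t^{p\alpha-1})$, and $p\alpha>1$. Lemma \ref{vertex} gives $U=W[H]+KF(U)$. Hence $W[H]\in\mathcal G$.

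By \eqref{Wcont} we may cut $H$ off near $t=0$ and stay in $\mathcal G$. Since $d>0$, the result is a $C^1$ function of $t^d\in[0,1]$ with values in $C(\Sp)$. By the Weierstrass theorem it can be approximated by elements of $\bigcup_J\mathcal H_J$, uniformly together with $t\partial_t$. Apply \eqref{Wcont} again.

\emph{Step 2: if $\mathcal G$ meets $W[\mathcal H_J]$ and $J\ge1$, then it meets $W[\mathcal H_{J-1}]$.} Let $W[H'+t^{Jd}a]\in\mathcal G$ with $H'\in\mathcal H_{J-1}$. By \eqref{Wcont} we may assume that $a$ vanishes near the poles. Apply Lemma \ref{osc}, and fix $M$ so large that $w=W[H']+W[H^M]\in\mathcal G$. By (b) and (c),
\[
w_k:=W[H']+KF(b_k)-\big(b_k-W[H_k]\big)\longrightarrow w\quad\text{in }X^1 .
\]
By (a), Lemma \ref{stab} provides solutions $z_k$ of \eqref{zk}, and $u_k=b_k+z_k\in X^1$ satisfies $\|u_k-U\|_{X_*^1}<\eta$ for large $k$. Equation \eqref{zk} reads
\[
u_k=W[H'+H_k]+KF(u_k).
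\]
Thus $W[H'+H_k]\in\mathcal G$, as required.

\emph{Step 3: choice of the data.} By Steps 1 and 2, $W[a]\in\mathcal G$ for some $a\in C^\infty(\Sp)$. By \eqref{Wcont} we may take $a=F(A)$ with $A$ smooth. Let $v_\lambda$ be given by Lemma \ref{pulse}. Extend it to $t<1$ as a smooth function supported in $t>\frac12$ and at a positive distance inside the cone. For $0<h<1$ put
\[
b_{\lambda,h}(t,x)=h^{-1/p-\alpha}v_\lambda(t/h,x/h).
\]
Let $u_{\lambda,h}$ solve $Lu=F(u)$ for $t\ge h$, with the Cauchy data of $b_{\lambda,h}$ at $t=h$. We claim that there is $\lambda$ such that, for all small $h$,
\begin{equation}\label{claim}
\begin{gathered}
u_{\lambda,h}\text{ exists for }h\le t<1\text{ and agrees there with a function}\\
\text{whose distance from $U$ in $X_*^1$ is less than }\eta .
\end{gathered}
\end{equation}

Put $g_{\lambda,h}=hF(b_{\lambda,h}(h,\cdot))$. For fixed $\lambda$ we have
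\[
|b_{\lambda,h}|+|Sb_{\lambda,h}|\le C_\lambda1_{t>h/2}\,h^{-1/p}t^{-\alpha}(1+\tau/h)^{-1},\qquad |g_{\lambda,h}|\le C_\lambda h^{-p\alpha}.
\]
Since $1/p<\beta_*<1$, these bounds and \eqref{slice} give
\begin{equation}\label{small}
\|b_{\lambda,h}\|_{X_*^1}+\|1_{t\ge h}E(t,h)g_{\lambda,h}\|_X\to0\qquad(h\to0).
\end{equation}

Suppose the claim is false. Then for each $\lambda=k\ge4$ there is $h_k<1/k$ for which \eqref{claim} fails and the left side of \eqref{small} is less than $1/k$. Write $b_k=b_{k,h_k}$, $\ell_k=h_k/k$ and $f_k=1_{t\ge h_k}F(b_k)$. By Lemma \ref{pulse}, for $t\ge h_k$,
\[
b_k=\ell_k^{-1/p}t^{-\mu/2}r^{-m}A\,\psi(\tau/\ell_k)+O\Big(k^{1/p-1}h_k^{-1/p}t^{-\alpha}(1+\tau/h_k)^{-1}\Big),
\]
and the $S$-derivative of the remainder obeys the same bound. So $f_k$ and $1_{t\ge h_k}SF(b_k)$ are layers of bounded size. The remainder tends to zero in $L^p_{loc}$, and $\int|\psi|^{p-1}\psi=1$. Therefore
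\[
f_k\rightharpoonup t^{-p\alpha}a\,\delta_\Gamma,\qquad 1_{t\ge h_k}SF(b_k)\rightharpoonup S(t^{-p\alpha}a\,\delta_\Gamma).
\]
Since $Sf_k=1_{t\ge h_k}SF(b_k)+g_{k,h_k}\delta(t-h_k)$, Lemma \ref{compact} and the choice of $h_k$ give $w_k:=Kf_k\to W[a]$ in $X^1$.

Let $z_k$ be given by Lemma \ref{stab}. It vanishes for $t\le h_k$ and for small $\tau$. So $z_k\in L^q(\Gamma)$, and \eqref{zk} becomes
\[
z_k=K\big(1_{t\ge h_k}F(b_k+z_k)\big).
\]
Thus $b_k+z_k=u_{k,h_k}$ for $h_k\le t<1$. Since $W[a]\in\mathcal G$, \eqref{claim} holds for large $k$. This contradiction proves the claim.

Fix such a $\lambda$, and let $(u_0,u_1)$ be the data of $v_\lambda$. Observe that
\[
\frac2{p-1}-\frac1p-\alpha=\frac{d}{p(p-1)} .
\]
Hence, for $h=1/T_\eps$, the function $u_{\lambda,h}$ is exactly $T_\eps^{2/(p-1)}u(T_\eps t,T_\eps x)$, where $u$ solves \eqref{main}. In particular $T(\eps)\ge T_\eps$.

\emph{Step 4: the $H^1$ estimate.} Let $\chi\in C_0^\infty(\Gamma)$ equal $1$ on $\Gamma'$, and put $v=u_{\lambda,h}-U$. On the support of $\chi$, the functions $v$ and $Sv$ are $O(\eta)$ in $L^q$, and $Lv=F(u_{\lambda,h})-F(U)$ is $O(\eta)$ in $L^{q'}$. Hence
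\[
\iint\chi^2(|\nabla v|^2-v_t^2)=\iint\chi^2v\,Lv-\frac12\iint v^2L^*(\chi^2)=O(\eta^2).
\]
We have $tv_t=Sv-x\cdot\nabla v$, and $|x|/t\le c<1$ on the support of $\chi$. It follows that $\|v\|_{H^1(\Gamma')}\le C\eta$, with $C$ independent of $\eta$ and $\eps$. As $\eta$ was arbitrary, the theorem is proved. \qed

\section{Proof of Theorem \ref{thm1}}

Now $F(u)=|u|^{p-1}u$. We need a blow-up criterion that is stable in $H^1$. For $\frac34\le t<\frac54$ and a large constant $k$ put
\[
\ell=\tfrac54-t=e^{-s},\qquad y=x/\ell,\qquad w(s,y)=\ell^kt^{\mu/2}u(t,x),\qquad \rho=(1-|y|^2)^{k-m}.
\]
In $|y|<1$ the equation $Lu=F(u)$ becomes
\begin{equation}\label{sim}
w_{ss}+2y\cdot\nabla w_s+(2k+1)w_s-\frac1\rho\operatorname{div}\big(\rho\nabla w-\rho(y\cdot\nabla w)y\big)+B_0w=B_1|w|^{p-1}w,
\end{equation}
where
\[
B_0=k(k+1)+c_\mu\ell^2/t^2,\qquad B_1=\ell^{2-k(p-1)}t^{-\mu(p-1)/2}.
\]
Fix $k\ge m+\mu+2$ so large that $B_0\ge0$ and $\partial_sB_1\ge B_1$. Following \cite{AM}, define
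\[
\mathcal E[u](t)=\int_{|y|<1}\Big(\frac{w_s^2+|\nabla w|^2-(y\cdot\nabla w)^2+B_0w^2}{2}-\frac{B_1}{q}|w|^q\Big)\rho\,dy .
\]

\begin{lemma}\label{crit}
There is a constant $C_1$ with the following property. If $u\in W^{1,q}$ solves $Lu=F(u)$ in a neighborhood of $\{t\ge\frac34,\ |x|\le\frac54-t\}$, then $\mathcal E[u](t)\ge-C_1$ for almost every $t\in(\frac34,\frac54)$.
\end{lemma}

\begin{proof}
Multiply \eqref{sim} by $\rho w_s$ and integrate. This is justified by mollification, since $\partial u\in L^q$ and $Lu\in L^{q'}$. In the sense of distributions we get
\[
\frac{d\mathcal E}{ds}=-2(k-m)\int\frac{w_s^2\rho}{1-|y|^2}\,dy+\int\Big(\frac{\partial_sB_0}2w^2-\frac{\partial_sB_1}q|w|^q\Big)\rho\,dy\le Ce^{-2s}.
\]
Here we used $|\partial_sB_0|\lesssim e^{-2s}$, $\partial_sB_1\ge c>0$ and $q>2$. On the other hand, as $s\to\infty$,
\[
\int_s^{s+1}\mathcal E\,ds'\ge-Ce^{-(2k+1-n)s}\|u\|_{L^q}^q\longrightarrow0 .
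\]
These two facts give the lemma.
\end{proof}

Let $U_0(t)$ solve
\[
U_0''+\frac\mu tU_0'=U_0^p,\qquad U_0(0)>0,\qquad U_0'(0)=0 .
\]
It is $C^2$ up to $t=0$ and increasing. Since $U_0'=t^{-\mu}\int_0^t\xi^\mu U_0^p\,d\xi\le tU_0^p/(\mu+1)$, we have $U_0''\ge U_0^p/(\mu+1)$. Therefore $U_0$ blows up in finite time, and $U_0'/U_0\to\infty$ at that time. After scaling we may assume that the blow-up time is $1$.

For $t$ near $1$, and with a constant $c>0$,
\[
\mathcal E[U_0]=c\,\ell^{2k}t^\mu\Big[\ell^2\Big(\frac{U_0'^2}2-\frac{U_0^q}q\Big)-\ell\Big(k-\frac{\mu\ell}{2t}\Big)U_0U_0'+O(U_0^2)\Big].
\]
The quantity $U_0'^2/2-U_0^q/q$ is nonincreasing. So $\mathcal E[U_0](t)\to-\infty$ as $t\to1$. Choose $\frac34<t_0<t_1<t_2<1$ such that $\mathcal E[U_0]\le-C_1-1$ on $(t_0,t_1)$, and let
\[
\Gamma_0=(t_0,t_1)\times\{|x|<\tfrac12\}.
\]
Since $H^1(\Gamma_0)\subset L^q(\Gamma_0)$, the mean value of $\mathcal E[u]$ over $(t_0,t_1)$ depends continuously on $u\in H^1(\Gamma_0)$.

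Apply Theorem \ref{thm2} with $U(t,x)=t_2^{2/(p-1)}U_0(t_2t)$, $\Gamma'=t_2^{-1}\Gamma_0$ and a small $\eta$. For the resulting data and all small $\eps$ we have $T(\eps)\ge T_\eps$. Put $T=T_\eps/t_2$. The solution $T^{2/(p-1)}u(Tt,Tx)$ is so close to $U_0$ in $H^1(\Gamma_0)$ that the mean value of its functional $\mathcal E$ is less than $-C_1$. By Lemma \ref{crit} it cannot exist beyond $t=\frac54$. Hence $T(\eps)\le\frac54T\le2T_\eps$, and Theorem \ref{thm1} follows. \qed

\end{document}
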